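\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}

\title[Negative Riemannian real bisectional curvature]{Hermitian metrics with negative Riemannian real bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 53C21, 32Q05 (secondary)}
\keywords{Hermitian manifold; Levi-Civita connection; Strominger connection; holomorphic sectional curvature; real bisectional curvature}

\begin{abstract}
A compact Hermitian manifold with negative Chern holomorphic sectional curvature is projective and has ample canonical bundle. This fact recently led to the solution of the negative case of the constant holomorphic sectional curvature conjecture. We show that nothing of the kind is true for the Levi-Civita and Strominger connections. Every complex manifold of dimension at least two carries a complete Hermitian metric whose Levi-Civita connection has negative real bisectional curvature. In particular, projective spaces, complex tori and Hopf manifolds have Hermitian metrics whose Riemannian sectional curvature is negative on every complex line, and whose Strominger holomorphic sectional curvature is negative as well.
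\end{abstract}

\maketitle

\section{Introduction and statement of result}

How much does the holomorphic sectional curvature of a Hermitian metric know about the underlying complex manifold? For a non-K\"ahler metric one must first choose a connection. The three standard choices are the Chern, the Levi-Civita, and the Strominger (or Bismut) connection. We denote their holomorphic sectional curvatures by $H^c$, $H^r$ and $H^s$. The best known form of the question is the following; see the survey \cite{Zheng}, and \cite{CZlck} for the last two connections.

\vspace{0.3cm}

\noindent {\bf Conjecture 1.} {\em If one of $H^c$, $H^r$, $H^s$ is a non-zero constant on a compact Hermitian manifold, then the metric is K\"ahler.}

\vspace{0.3cm}

A companion conjecture predicted that $H^c=0$ forces Chern flatness. For surfaces the Chern statements go back to \cite{BG} and \cite{ADM}. In dimension three, Zhou and Zheng \cite{ZZ} obtained Chern flatness from the vanishing of the real bisectional curvature, a strengthening of $H^c$ due to X.~Yang and Zheng \cite{YZ}. Tang \cite{Tang} extended their theorem to all dimensions. Both Chern statements are now known for threefolds \cite{CL, CZ3, QT1}, and the flatness statement fails from dimension seven on \cite{QT1}.

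The only case of Conjecture 1 which has been proved in every dimension is that of a negative constant $H^c$. Its main step uses only the sign of the curvature. Qin and Tian \cite{QT2} proved that compact hyperbolic manifolds, and so all compact Hermitian manifolds with $H^c<0$, have ample canonical bundle. This extends the K\"ahler theorems of Wu--Yau \cite{WY} and Tosatti--Yang \cite{TY} and confirms a conjecture of \cite{YZ}. The given metric can then be compared with a K\"ahler--Einstein metric. Much less is known about $H^r$ and $H^s$, and one is led to ask whether the same route is open.

\vspace{0.3cm}

\noindent {\bf Question 2.} {\em Must a compact Hermitian manifold with $H^r<0$ or $H^s<0$ have ample canonical bundle? If not, which complex manifolds admit such metrics?}

\vspace{0.3cm}

One has $H^s\leq H^r\leq H^c$ (see \cite{YangZ, BS}), so the theorem of Qin and Tian does not apply. We answer Question 2 completely, and for a stronger curvature condition.

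Let $(M^n,J,g)$ be a Hermitian manifold. Throughout this article $R$ denotes the {\em Riemannian} curvature tensor. For a unitary frame $e$ at a point and non-negative numbers $a_1,\ldots ,a_n$, not all zero, put
$$ B^r(e,a)=\frac{1}{|a|^2}\sum_{i,j=1}^n R_{i\overline{i}j\overline{j}}\,a_ia_j .$$
This is the definition of \cite{YZ} with the Levi-Civita connection in place of the Chern connection, and we call $B^r$ the {\em Riemannian real bisectional curvature}. We write $B^r<0$ when all these numbers are negative. If only one $a_i$ is non-zero we recover $H^r$, the sectional curvature of a $J$-invariant plane. Our main result is the following.

\vspace{0.3cm}

\noindent {\bf Theorem 1.} {\em Every complex manifold of dimension $n\geq 2$, compact or not, admits a complete Hermitian metric with $B^r<0$.}

\vspace{0.3cm}

\noindent {\bf Corollary 2.} {\em Every complex manifold of dimension $n\geq 2$ admits a complete Hermitian metric with $H^r<0$ and $H^s<0$.}

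\vspace{0.3cm}

These conditions therefore impose no restriction on the topology or the complex structure. They do not exclude rational curves, they do not imply projectivity or the existence of a K\"ahler metric, and they are compatible with any Kodaira dimension. The hypothesis $n\geq 2$ is necessary by the Gauss--Bonnet theorem.

Theorem 1 is a Hermitian counterpart of the theorems of Gao--Yau \cite{GY} and Lohkamp \cite{Lohkamp} on negative Ricci curvature, although its proof does not use them. In the opposite sign and for the Chern connection, Lin and Ren \cite{LR} recently found a Hopf surface with positive real bisectional curvature. We stress that Theorem 1 does not decide the open cases of Conjecture 1, since we have no control on the pinching of our metrics. It shows that in the negative Levi-Civita and Strominger cases, no information about the complex manifold can come from the sign alone.

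To prove the theorem we multiply a background metric by $e^{2\chi (\varphi )}$, where $\varphi$ is a Morse function and $\chi$ is steep and convex. This familiar device gives $B^r<0$ away from the critical points of $\varphi$. The real problem is to fill in the critical points, including the maxima, with the complex structure held fixed. This is done by the next result, in which $g_E$ is the Euclidean metric of $\C^n=\R^{2n}$.

\vspace{0.3cm}

\noindent {\bf Proposition 3.} {\em Let $n\geq 2$, let $D$ be a real symmetric endomorphism of $\R^{2n}$ with eigenvalues in $\{3,-1\}$, and let $\varphi (z)=\frac12\langle Dz,z\rangle$. Suppose $\chi \in C^{\infty}(\R )$ satisfies $\chi'\geq 5$ and $\chi''\geq 5\chi'$ at all values taken by $\varphi$ on the unit sphere. Then there is a smooth Hermitian metric on $\C^n$ which equals $e^{2\chi (\varphi )}g_E$ on $\{|z|\geq 1\}$ and has $B^r<0$ on $\{|z|\leq 1\}$.}

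\vspace{0.3cm}

On most of the ball the filling is conformal to a $U(n)$-invariant metric. For an invariant metric with $H^r<0$, the length of the Hopf circles can only increase as one moves away from the origin, whereas we need it to decrease again. We achieve this on a thin shell by twisting the field of radial complex lines, so that its non-integrability contributes negative curvature through O'Neill's formula.

Section 2 contains the curvature formulas. In Section 3 we construct the filling, and then deduce Theorem 1 and Corollary 2.

\section{Preliminaries}

We regard $R$ as a symmetric bilinear form on real bivectors, with $R(x\wedge y,x\wedge y)$ equal to the sectional curvature $K(x,y)$ when $x,y$ are orthonormal. A non-zero bivector is {\em positive} if it can be written as
$$ \sigma =\sum_{i=1}^n a_i\, x_i\wedge Jx_i, \qquad a_i\geq 0, $$
for some orthonormal basis $\{x_i,Jx_i\}$. Positive bivectors correspond to non-zero positive semi-definite Hermitian matrices, and the notion depends only on $J$. The condition $B^r<0$ says that $R(\sigma ,\sigma )<0$ for every positive $\sigma$. It is an open condition on the $2$-jet of the metric, and it is preserved by constant rescaling.

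If $\hat g=e^{2v}g$, the usual formula for a conformal change gives
\begin{equation}\label{conf}
e^{-2v}\hat R(\sigma ,\sigma )=R(\sigma ,\sigma )-\sum_i a_i^2\big( \nabla^2v(x_i,x_i)+\nabla^2v(Jx_i,Jx_i)\big) -|\nabla v\wedge \sigma |^2 ,
\end{equation}
where the right side is computed with $g$. For any vector $X$ we have
\begin{equation}\label{pyth}
\sum_i a_i^2\big( \langle X,x_i\rangle^2+\langle X,Jx_i\rangle^2\big) +|X\wedge \sigma |^2=|X|^2|\sigma |^2 .
\end{equation}
Hence, if $v=\chi (\varphi )$ with $\chi'\geq \Lambda>0$ and $\chi''\geq \Lambda \chi'$, then
\begin{equation}\label{steep}
e^{-2v}\hat R(\sigma ,\sigma )\leq R(\sigma ,\sigma )-\chi'\Big( \Lambda |\nabla \varphi |^2|\sigma |^2+\sum_i a_i^2\big( \nabla^2\varphi (x_i,x_i)+\nabla^2\varphi (Jx_i,Jx_i)\big) \Big) .
\end{equation}

Next we turn to invariant metrics. On $\C^n\setminus \{0\}$ put $t=\log |z|$ and $\vartheta =\partial \log |z|^2=dt+\sqrt{-1}\,\theta$. Let $\pi$ be the projection onto $\CP^{n-1}$, which carries the Fubini--Study metric of holomorphic sectional curvature $4$. Vectors annihilated by $dt$ and $\theta$ are called {\em horizontal}. For functions $\alpha (t)$ and $\beta (t)$ consider the Hermitian metric
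\begin{equation}\label{inv}
g=e^{2\beta}|\vartheta |^2+e^{2\alpha}|d\pi |^2, \qquad \mbox{and put}\qquad \ell =e^{2\beta -2\alpha}.
\end{equation}
The choice $\alpha =\beta =t$ gives $g_E$. Let $e_0=e^{-\beta}\partial_t$ and $e_1=Je_0$. A positive bivector decomposes as
\begin{equation}\label{dec}
\sigma =r\,e_0\wedge e_1+(e_0\wedge w+e_1\wedge Jw)+\sigma_H, \qquad \sigma_H=\sum_{i=1}^{n-1}q_i\,x_i\wedge Jx_i ,
\end{equation}
where $w$ is horizontal and $\{x_i,Jx_i\}$ is now an orthonormal horizontal basis. Write $|q|^2=\sum q_i^2$. Since the Hermitian matrix of $\sigma$ is semi-definite,
\begin{equation}\label{psd}
r\geq 0,\qquad q_i\geq 0,\qquad |w|^2\leq r|q| .
\end{equation}
In particular $r$ and $q$ do not both vanish, and $|q|\leq \sum q_i\leq \sqrt n\,|q|$.

\begin{lemma}\label{Linv}
The curvature of the metric (\ref{inv}) is given by
\begin{equation}\label{F}
\begin{split}
e^{2\beta}R(\sigma ,\sigma )={}&-\beta''r^2+(\ell^2-\alpha'^2-\alpha''-\ell')|w|^2-2\ell' r\sum q_i\\
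&+(2\ell -\ell^2-\alpha'^2)|q|^2+2\ell (1-\ell )\Big( \sum q_i\Big)^2 .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The level sets of $t$ are Berger spheres. Their principal curvatures are $e^{-\beta}\beta'$ on $e_1$ and $e^{-\beta}\alpha'$ on horizontal vectors. O'Neill's formulas for the Hopf fibration and the Gauss, Codazzi and Riccati equations give, for $i\neq j$,
\begin{align*}
e^{2\beta}K(e_0,e_1)&=-\beta'', & e^{2\beta}K(x_i,Jx_i)&=4\ell -3\ell^2-\alpha'^2,\\
e^{2\beta}K(e_0,x_i)&=\alpha'\beta'-\alpha''-\alpha'^2, & e^{2\beta}R(x_i\wedge Jx_i,\,x_j\wedge Jx_j)&=2\ell -2\ell^2,\\
e^{2\beta}K(e_1,x_i)&=\ell^2-\alpha'\beta', & e^{2\beta}R(e_0\wedge e_1,\,x_i\wedge Jx_i)&=-\ell' .
\end{align*}
By the first Bianchi identity and invariance under the isotropy group $U(n-1)$, we also have $e^{2\beta}R(e_0\wedge x_i,\,e_1\wedge Jx_i)=-\ell'/2$. Terms linear in $w$ vanish because $-1\in U(n-1)$. Adding up gives (\ref{F}).
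\end{proof}

We shall also multiply (\ref{inv}) by a factor $e^{2v}$ which is not invariant. Fix a smooth function $v$ on the shell $\Omega =\{-2\leq t\leq 0\}$. Let $v_t$ and $v_{\theta}$ be its derivatives along $\partial_t$ and $J\partial_t$. Identify each level set of $t$ with the round unit sphere. Using the round metric, let $\nabla_Hv$ be the horizontal gradient of $v$, and let $\Delta_xv$ be the trace of the Hessian of $v$ on the plane spanned by a horizontal vector $x$ and $Jx$. For $z\in \Omega$, $\ell \geq 1$ and $p\in \R$, define
\begin{equation}\label{T}
\begin{split}
\cT (z,\ell ,p)={}&\ell \Big[ (2-\ell )|q|^2+2(1-\ell )\Big( \sum q_i\Big)^2-\sum q_i^2\Delta_{x_i}v-|\nabla_Hv\wedge \sigma_H|^2\Big] \\
&-\big( (p+v_t)^2+v_{\theta}^2\big) |q|^2 .
\end{split}
\end{equation}
Here the $x_i$ are rescaled to have round length one. We write $\cT (z,\ell ,p)<0$ if this expression is negative for every positive horizontal bivector $\sigma_H$.

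\begin{lemma}\label{Lcrit}
Let $\cZ$ be a closed subset of $\Omega \times [1,\infty )\times \R$ on which $\ell$ is bounded and $\cT <0$. Then there is a constant $C\geq 1$ with the following property. If $g$ has the form (\ref{inv}), then $e^{2v}g$ has $B^r<0$ at every point $z$ where
$$ (z,\ell ,\alpha')\in \cZ ,\qquad \alpha''\geq 0,\qquad \beta''\geq C(1+\ell'^2). $$
\end{lemma}

\begin{proof}
Complex lines through the origin are totally geodesic for $g$, and horizontal great circles are geodesics of every Berger sphere. So for a $g$-unit horizontal vector $x$,
\begin{align*}
e^{2\beta}\big( \nabla^2v(e_0,e_0)+\nabla^2v(e_1,e_1)\big) &=v_{tt}+v_{\theta \theta},\\
e^{2\beta}\big( \nabla^2v(x,x)+\nabla^2v(Jx,Jx)\big) &=\ell \Delta_xv+2\alpha'v_t .
\end{align*}
Since $\nabla_x\partial_t=\alpha'x$ and $\nabla_x(J\partial_t)=\ell Jx$, the mixed terms $e^{2\beta}\nabla^2v(e_j,x)$ are $O(1+|\alpha'|)$. The vector $e^{\beta}\nabla v$ has the bounded components $v_t$, $v_{\theta}$ and $\sqrt{\ell}\,\nabla_Hv$. Therefore (\ref{conf}) and (\ref{F}) give
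$$ e^{2\beta -2v}\hat R(\sigma ,\sigma )=-\beta''r^2-(\alpha''+\alpha'^2)|w|^2-\ell'\Big( |w|^2+2r\sum q_i\Big) +\cT (z,\ell ,\alpha')+E, $$
where
$$ |E|\leq C_1\big( r+(1+|\alpha'|)|w|\big) (r+|q|). $$
All constants here depend only on $v$ and $\cZ$.

There is $c>0$ such that $\cT \leq -c(1+p^2)|q|^2$ on $\cZ$. Indeed this is clear from (\ref{T}) for large $|p|$, and it follows from compactness for bounded $|p|$. By (\ref{psd}), the term containing $\ell'$ is at most $\frac c4|q|^2+C_2\ell'^2r^2$.

If $|\alpha'|\geq 1$, then $|E|\leq \alpha'^2|w|^2+C_3(r^2+|q|^2)$. Choose $A\geq 1$ with $cA^2\geq 4C_3$. If $|\alpha'|\leq A$, then $|w|\leq \sqrt{r|q|}$ and Young's inequality give $|E|\leq \frac c4|q|^2+C_4r^2$. So whether $|\alpha'|\geq A$ or $|\alpha'|\leq A$, we obtain
$$ e^{2\beta -2v}\hat R(\sigma ,\sigma )\leq -\big( \beta''-C_5(1+\ell'^2)\big) r^2-\frac c2|q|^2 . $$
Take $C=C_5+1$.
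\end{proof}

Finally we need a flat model of (\ref{inv}), together with a twisted version of it. On $\C \times \C^{n-1}$ use coordinates $(\zeta ,z')$ and put $s={\rm Re}\,\zeta$. For functions $\alpha (s)$, $\beta (s)$ and a smooth $\C^{n-1}$-valued function $\mu (\zeta )$, consider
\begin{equation}\label{flat}
g=e^{2\beta}|d\zeta |^2+e^{2\alpha}|dz'+\mu \,d\zeta |^2 .
\end{equation}
The projection to $(\C ,e^{2\beta}|d\zeta |^2)$ is a Riemannian submersion. Let $e_0$ be the lift of $e^{-\beta}\partial_s$ orthogonal to the fibers, and let $e_1=Je_0$. We use (\ref{dec}) again, with $w$ and the $x_i$ tangent to the fibers. When $\mu =0$ the metric is a warped product, and
\begin{equation}\label{F0}
e^{2\beta}R(\sigma ,\sigma )=-\beta''r^2-(\alpha''+\alpha'^2)|w|^2-\alpha'^2|q|^2 .
\end{equation}
By (\ref{psd}), it then has $B^r<0$ wherever
\begin{equation}\label{cond}
\beta''>0,\qquad \alpha'\neq 0,\qquad -\alpha''-\alpha'^2<2\sqrt{\beta''}\,|\alpha'| .
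\end{equation}

For general $\mu$, put $\Phi =2\sqrt{-1}\,e^{\alpha -2\beta}\,\partial \mu /\partial \overline{\zeta}$. We identify vectors tangent to the fibers with elements of $\C^{n-1}$ by means of the unitary coframe $e^{\alpha}dz'$. O'Neill's tensors are $A_{e_0}e_1=-\Phi /2$ and $T_Ue_j=e_j(\alpha )U$ for $U$ tangent to a fiber. His formulas \cite{ONeill} (see also \cite[Theorem 9.28]{Besse}) give
\begin{equation}\label{ON1}
K(e_0,e_1)=-e^{-2\beta}\beta''-\frac34|\Phi |^2
\end{equation}
and $R(e_0\wedge e_1,\,e_j\wedge U)=\pm \frac12e^{-2\alpha}\langle e_j(e^{2\alpha}\Phi ),U\rangle$, with the same sign for $j=0,1$. Consequently
\begin{equation}\label{ON2}
2\,\big| R(e_0\wedge e_1,\,e_0\wedge w+e_1\wedge Jw)\big| \leq 2e^{-2\alpha -\beta}\Big| \frac{\partial}{\partial \zeta}\big( e^{2\alpha}\Phi \big) \Big| \,|w| .
\end{equation}

\section{Proof of Theorem 1}

We build the filling from the origin outwards. Its core is an explicit metric whose horizontal part shrinks near the boundary, at a rate $|\alpha'|$ much larger than $\ell$.

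\begin{lemma}\label{Lcore}
The metric (\ref{inv}) with
$$ e^{2\alpha}=|z|^2(1-|z|^2)^{1/4},\qquad e^{2\beta}=|z|^2(1-|z|^2)^{-1/2} $$
extends smoothly over the origin and has $B^r<0$ on the open unit ball.
\end{lemma}

\begin{proof}
With $\rho =1-|z|^2$, the metric is $\rho^{1/4}g_E+|z|^{-2}(\rho^{-1/2}-\rho^{1/4})\,|\sum \overline z_idz_i|^2$, which is smooth. Put $y=|z|^2/\rho$. Then $y'=2y(1+y)$, and
$$ \alpha'=1-\frac y4,\qquad \alpha''=-\frac{y(1+y)}2,\qquad \beta''=y(1+y),\qquad \ell =(1+y)^{3/4},\qquad \ell'=\frac32y\ell . $$
Let $P=\ell^2-\alpha'^2-\alpha''-\ell'$ and $Q=3\ell^2-4\ell +\alpha'^2$. Since $\ell \geq 1$ and $\ell'\geq 0$, Lemma \ref{Linv} gives
\begin{equation}\label{core}
e^{2\beta}R(\sigma ,\sigma )\leq -\beta''r^2+P|w|^2-2\ell'r|q|-Q|q|^2 .
\end{equation}
By (\ref{psd}), for $y>0$ it suffices to check that $Q>0$ and $P-2\ell'<2\sqrt{\beta''Q}$. From $\ell^2-1\leq 2y\ell$ we get
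$$ P-2\ell'=\ell^2-1+y+\frac7{16}y^2-\frac92y\ell \leq y\Big( \frac7{16}y+1-\frac52\ell \Big) . $$
If $0<y\leq 3$, this is negative. Moreover $\ell -1\geq y/2$ by concavity, so
$$ Q=(3\ell -1)(\ell -1)-\frac y2+\frac{y^2}{16}>0 .$$
If $y\geq 3$, then $\ell \geq 2$. Hence $Q>(y/4-1)^2$ and
$$ P-2\ell'\leq y\Big( \frac7{16}y-4\Big) <2y\Big( \frac y4-1\Big) \leq 2\sqrt{\beta''Q}. $$
For the origin, divide (\ref{core}) by $e^{2\beta}$ and let $y\to 0$ along a ray. In the limit we get $R(\sigma ,\sigma )\leq -r^2+|w|^2-3r|q|-|q|^2<0$.
\end{proof}

Near the unit sphere, suitable rescalings of this metric converge to the model (\ref{flat}) with $\mu =0$ and
\begin{equation}\label{log}
\alpha =\frac18\log (-s),\qquad \beta =-\frac14\log (-s),\qquad s<0 .
\end{equation}
Here $\beta'>0$. The next lemma reverses this sign, and it is the main step of the construction.

\begin{lemma}\label{Lturn}
Let $m\geq 1$. There exist numbers $k>0$, $s_1>0$ and smooth real functions $\alpha_0,\beta_0,\gamma_j,\nu_j$ $(1\leq j\leq m)$ on $[-2,s_1]$ with the following properties.
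\begin{enumerate}
\item[(a)] The functions $\gamma_j$ and $\nu_j$ have compact support in $(-1,s_1)$, and $\alpha_0,\beta_0$ are given by (\ref{log}) on $[-2,-1]$.
\item[(b)] Near $s_1$, the difference $\beta_0-\alpha_0$ is constant, $\beta_0'<0$, and $\beta_0''>0$.
\item[(c)] For all $u_1,\ldots ,u_m\in \C^{n-1}$ with $\sum |u_j|^2=1$, the metric
$$ e^{2\sum |u_j|^2\gamma_j}\Big( e^{2\beta_0}|d\zeta |^2+e^{2\alpha_0}\Big| dz'+e^{k\zeta}\sum_j\nu_ju_j\,d\zeta \Big|^2\Big) $$
has $B^r<0$ for $-2\leq s\leq s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is a non-zero bump function which has been stretched enough in the $s$ direction, then $\int (\frac14f'^2-50f''^2)\,ds>0$. Adding translates of $f$ to their reflections and normalizing, we find $T\geq 1$ and even smooth functions $f_1,\ldots ,f_m$, with disjoint compact supports in $(-T,T)$, such that
$$ G_j=\frac14f_j'^2-50f_j''^2\qquad \mbox{satisfies}\qquad \int G_j\,ds=1 .$$
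Let $\Gamma_j$ solve $\Gamma_j''=G_j$ with $\Gamma_j=0$ for $s\leq -T$. Since $G_j$ is even, $\Gamma_j(s)=s$ for $s\geq T$. Put
$$ F=\sum_jf_ju_j,\qquad \Gamma =\sum_j|u_j|^2\Gamma_j .$$
Then $\Gamma''=\frac14|F'|^2-50|F''|^2$, and $\Gamma$ does not depend on the $u_j$ outside a compact subset of $(-T,T)$. Let $I$ be a large integer and $\varepsilon =I^{-1/2}$. We continue the metric (\ref{log}) beyond $s=-1$ in three steps.

\vspace{0.1cm}

{\em Step 1.} The functions (\ref{log}) satisfy (\ref{cond}), the last inequality being $7/(64s^2)<8/(64s^2)$. At $s=-1$ we have $\alpha'=-1/8$ and $\beta'=1/4$. On a short interval, leave $\beta$ unchanged and raise $\alpha''$ smoothly until it agrees with $\beta''$. This preserves (\ref{cond}), because $\alpha''$ only increases while $\alpha'$ barely changes. From now on $k=\beta'-\alpha'$ is constant. On a second short interval, ending at a point $s_0$, change the common value of $\alpha''$ and $\beta''$ to $\varepsilon^2/(4T)$, keeping it in $(0,1)$.

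The two intervals and the number $k$ can be chosen independently of $I$, with $|k-\frac38|<\frac1{100}$ and $|\alpha'(s_0)+\frac18|<\frac1{100}$. Write $\beta -\alpha =ks+k_0$ near $s_0$.

\vspace{0.1cm}

{\em Step 2.} Put $\tau_i=s_0+(2i-1)T$. On $[s_0,s_0+2IT]$ define
\begin{gather*}
\alpha =\alpha (s_0)+\alpha'(s_0)(s-s_0)+\varepsilon^2\Big( \frac{(s-s_0)^2}{8T}-\sum_{i=1}^I\Gamma (s-\tau_i)\Big) ,\qquad \beta =\alpha +ks+k_0,\\
\nu =\sum_{i=1}^IF(s-\tau_i),\qquad \mu =\varepsilon e^{k\zeta +k_0}\nu (s).
\end{gather*}
The derivatives of $\nu$ are bounded independently of $I$ and the $u_j$, and
\begin{equation}\label{second}
\alpha''=\beta''=\varepsilon^2\Big( \frac1{4T}-\frac14|\nu'|^2+50|\nu''|^2\Big) .
\end{equation}
Over each of the $I$ consecutive intervals of length $2T$, the slope $\alpha'$ drops by $\varepsilon^2/2$, so the total drop is $1/2$. Within each interval it varies by $O(\varepsilon^2)$. Thus $\frac1{10}\leq -\alpha'\leq 1$ throughout when $I$ is large. At the right endpoint $\beta'=\alpha'(s_0)-\frac12+k<0$.

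We claim that (\ref{flat}) has $B^r<0$ here for large $I$. We have
$$ e^{2\alpha}\Phi =\sqrt{-1}\,\varepsilon \,e^{\alpha -k_0}\,e^{-k\overline{\zeta}}\,\nu',\qquad e^{\beta}|\Phi |=\varepsilon |\nu'| .$$
The factor $e^{-k\overline{\zeta}}$ is annihilated by $\partial /\partial \zeta$, so the right side of (\ref{ON2}) equals $\varepsilon e^{-2\beta}|\nu''+\alpha'\nu'|\,|w|$.

The components of $e^{2\beta}R$ in our orthonormal frame are universal polynomials in $\alpha'$, $\beta'$, $\alpha''$, $\beta''$, and in $e^{\beta}\Phi$ and its first derivatives. So they differ by $O(\varepsilon )$ from their values for $\mu =0$, uniformly in $s$ and the $u_j$. The component $e^{2\beta}R(e_0\wedge e_1,\sigma_H)$ vanishes for $\mu =0$. It is even in $\mu$, as one sees from the map $z'\mapsto -z'$, so it is $O(\varepsilon^2)|q|$. Combining (\ref{F0}), (\ref{ON1}), (\ref{ON2}) and (\ref{second}), and writing $\tilde r=\varepsilon r$, we get
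\begin{equation*}
\begin{split}
e^{2\beta}R(\sigma ,\sigma )\leq {}&-\Big( \frac1{4T}+\frac12|\nu'|^2+50|\nu''|^2\Big) \tilde r^2+|\nu''+\alpha'\nu'|\,\tilde r|w|-\alpha'^2\big( |w|^2+|q|^2\big) \\
&+O(\varepsilon )\big( \tilde r^2+|w|^2+|q|^2\big) .
\end{split}
\end{equation*}
Since $|\alpha'|\geq \frac1{10}$,
$$ \frac{|\nu''+\alpha'\nu'|^2}{4\alpha'^2}\leq \frac12|\nu'|^2+50|\nu''|^2 .$$
Hence the first line of the estimate is a negative definite quadratic form in $(\tilde r,|w|,|q|)$. Its coefficients range over a compact set on which it stays definite, so it dominates the second line for small $\varepsilon$. This proves the claim, and we fix $I$.

\vspace{0.1cm}

{\em Step 3.} Near $s_0+2IT$ we have $\mu =0$, $\alpha''=\beta''>0$ and $\alpha'<\beta'<0$, and the metric does not depend on the $u_j$. Continue with $\beta''>0$ so small that $\beta'$ stays negative, and with $\alpha''\geq \beta''$, until $\alpha'$ agrees with $\beta'$ on an interval ending at some $s_1>0$. Condition (\ref{cond}) holds throughout this step.

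Finally $\Gamma =\Gamma_1+\sum |u_j|^2(\Gamma_j-\Gamma_1)$, and each $\Gamma_j-\Gamma_1$ has compact support in $(-T,T)$. So the metric we have built has the form stated in (c).
\end{proof}

The twist in Lemma \ref{Lturn} rotates in the direction of ${\rm Im}\,\zeta$. To transplant it to a sphere we need fields which rotate rapidly along the Hopf circles and vary much more slowly across them. They come from a covering argument of the kind used by Donaldson \cite{Donaldson}.

\begin{lemma}\label{Lsec}
There are constants $m$ and $C$, depending only on $n$, with the following property. For every large integer $N$ there are smooth sections $\xi_1,\ldots ,\xi_m$ of $\pi^*T^{1,0}\CP^{n-1}$ over $\C^n\setminus \{0\}$ such that
$$ \sum_j|\xi_j|^2=1,\qquad \xi_j(cz)=(c/|c|)^N\xi_j(z)\quad (c\in \C^*), $$
and such that, in any unitary coordinates, the first and second derivatives of $Z\mapsto \xi_j(1,Z)$ at $Z=0$ are bounded by $CN^{1/2}$ and $CN$ respectively.
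\end{lemma}

\begin{proof}
Take a maximal $N^{-1/2}$-separated subset of $\CP^{n-1}$. By volume comparison it can be divided into $m=m(n)$ classes, so that within each class the balls of radius $2N^{-1/2}$ are disjoint. For a point $[b]$ of the subset, take a standard cutoff $\psi_b$ supported in this ball and equal to $1$ on the concentric ball of radius $N^{-1/2}$. Take also a unit $(1,0)$ vector field $X_b$ on the larger ball, with uniformly bounded derivatives. Consider the section
$$ \psi_b\,\Big( \frac{z\cdot \overline b}{|z\cdot \overline b|}\Big)^NX_b .$$
If $[1,0]$ lies in its support, then the first and second derivatives of $\arg \big( (1,Z)\cdot \overline b\big)$ at $Z=0$ are $O(N^{-1/2})$ and $O(N^{-1})$. So this section satisfies the required bounds. Let $\tilde \xi_j$ be the sum of these sections over the $j$-th class. Then $1\leq \sum |\tilde \xi_j|^2\leq m$, and we take $\xi_j=\tilde \xi_j/(\sum_i|\tilde \xi_i|^2)^{1/2}$.
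\end{proof}

\begin{lemma}\label{Lcap}
There are constants $c,\ell_0>0$ such that, for every large $\lambda$, some closed ball centered at $0\in \C^n$ carries a Hermitian metric with $B^r<0$ which near the boundary has the form (\ref{inv}) with
$$ \ell \equiv \ell_0\lambda^{3/4},\qquad \beta'\leq -c\lambda ,\qquad \beta''\geq c\lambda^2 .$$
\end{lemma}

\begin{proof}
Take $m$ from Lemma \ref{Lsec}, then the data of Lemma \ref{Lturn}, and then the sections $\xi_j$ for $N=\lfloor k\lambda \rfloor$. Put $s=\lambda t$ and
$$ a_{\lambda}=(2/\lambda )^{1/8},\qquad b_{\lambda}=(\lambda /2)^{1/4},\qquad \ell_{\lambda}=b_{\lambda}^2/a_{\lambda}^2=(\lambda /2)^{3/4}. $$
For the metric of Lemma \ref{Lcore}, the functions $\alpha -\log a_{\lambda}$ and $\beta -\log b_{\lambda}$ of $s$ converge smoothly on $[-2,-1]$ to the functions (\ref{log}) as $\lambda \to \infty$. With a fixed cutoff we obtain $\alpha_{\lambda},\beta_{\lambda}$ on $[-2,s_1]$ which agree with these functions near $-2$, agree with $\alpha_0,\beta_0$ on $[-1,s_1]$, and converge smoothly to $\alpha_0,\beta_0$. Let $g_{\lambda}$ be the metric of Lemma \ref{Lcore} for $s\leq -2$, and for $-2\leq s\leq s_1$ let
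$$ g_{\lambda}=e^{2\sum |\xi_j|^2\gamma_j}\Big( b_{\lambda}^2e^{2\beta_{\lambda}}|\vartheta |^2+a_{\lambda}^2e^{2\alpha_{\lambda}}\Big| d\pi +\sqrt{\ell_{\lambda}}\,e^{ks}\sum_j\nu_j\xi_j\,\vartheta \Big|^2\Big) . $$
This is a smooth Hermitian metric on the ball $\{s\leq s_1\}$. It has the stated boundary behavior by parts (a) and (b) of Lemma \ref{Lturn}.

Suppose $B^r<0$ fails at points $z_{\lambda}$ for a sequence $\lambda \to \infty$. By Lemma \ref{Lcore} these points lie in $\{-2\leq s\leq s_1\}$. Choose unitary coordinates in which $z_{\lambda}$ is on the positive $z_1$-axis. Put $Z=(z_2,\ldots ,z_n)/z_1$ and use the holomorphic coordinates
$$ \zeta =\lambda \log z_1,\qquad z'=\lambda Z/\sqrt{\ell_{\lambda}} .$$
After passing to a subsequence, $s(z_{\lambda})$ converges, and $\xi_j(z_{\lambda})\to u_j\in \C^{n-1}$ in the frame $\partial /\partial Z$, with $\sum |u_j|^2=1$. We have
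$$ s={\rm Re}\,\zeta +\frac{\lambda}2\log (1+|Z|^2),\qquad \lambda \vartheta =d\zeta +\frac{\ell_{\lambda}}{\lambda}\,\frac{\overline{z'}\cdot dz'}{1+|Z|^2},\qquad \xi_j=e^{\sqrt{-1}\,(N/\lambda )\,{\rm Im}\,\zeta}\,\xi_j(1,Z). $$
By Lemma \ref{Lsec}, the first and second derivatives of $\xi_j(1,Z)$ with respect to $z'$ at $z'=0$ are $O((\ell_{\lambda}/\lambda )^{1/2})$ and $O(\ell_{\lambda}/\lambda )$. Now $\ell_{\lambda}/\lambda \to 0$ and $N/\lambda \to k$. So the $2$-jet of $\lambda^2b_{\lambda}^{-2}g_{\lambda}$ at $z_{\lambda}$ converges to a $2$-jet of the metric in Lemma \ref{Lturn}(c). That metric has $B^r<0$, which is a contradiction.
\end{proof}

\vspace{0.2cm}

\noindent {\bf Proof of Proposition 3.} \ Let $v=\psi (t)\chi (\varphi )$, where $\psi$ is smooth, vanishes for $t\leq -1$, and equals $1$ for $t\geq -\frac12$. Outside a smaller ball, the metric will be $e^{2v}g$ with $g$ of the form (\ref{inv}) and $\alpha =\beta =t$ for $t\geq 0$. We construct $\alpha$ and $\beta$ moving inwards.

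\vspace{0.1cm}

{\em Step 1. Two inequalities on the unit sphere.} On the unit sphere $|\nabla \varphi |\geq 1$, and $\nabla^2\varphi \geq -g_E$. So (\ref{steep}) with $\Lambda =5$ shows that $e^{2v}g_E$ has $B^r<0$ there. We claim that also
\begin{equation}\label{claim}
\cT (z,\ell ,1)<0\qquad \mbox{for } |z|=1 \mbox{ and all } \ell \geq 1 .
\end{equation}
Put $\eta =\varphi_t+\sqrt{-1}\,\varphi_{\theta}$, and let $h\in [0,1]$ be the squared length of the component of $z$ in the $3$-eigenspace of $D$. Then
$$ \langle Dz,z\rangle =4h-1,\qquad |\eta |^2+|\nabla_H\varphi |^2=|Dz|^2=8h+1 .$$
In particular $|\eta |\geq |\eta |^2/|Dz|\geq \sqrt{8h+1}-|\nabla_H\varphi |^2$. For a unit horizontal vector $x$,
$$ \Delta_x\varphi =\langle Dx,x\rangle +\langle DJx,Jx\rangle -2\langle Dz,z\rangle \geq -8h .$$
Using (\ref{pyth}) and the hypotheses on $\chi$, we get
$$ \sum q_i^2\Delta_{x_i}v+|\nabla_Hv\wedge \sigma_H|^2\geq \chi'\big( 5|\nabla_H\varphi |^2-8h\big) |q|^2 .$$
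The first two terms in the bracket of (\ref{T}) add up to at most $(4-3\ell )|q|^2$, and
$$ 3\ell +\frac{|1+\chi'\eta |^2}{\ell}\geq 2\sqrt3\,\big( \chi'|\eta |-1\big) .$$
It follows that
$$ \frac{\cT (z,\ell ,1)}{\ell \,|q|^2}\leq 8-\chi'\big( 2\sqrt3\,|\eta |+5|\nabla_H\varphi |^2-8h\big) \leq 8-2\chi'\big( \sqrt{24h+3}-4h\big) .$$
The concave function $\sqrt{24h+3}-4h$ exceeds $1$ at $h=0$ and at $h=1$, hence on $[0,1]$. As $\chi'\geq 5$, this proves (\ref{claim}).

\vspace{0.1cm}

{\em Step 2. The shell $-1\leq t\leq 0$.} By (\ref{T}) there is $L\geq 2$ such that $\cT (z,\ell ,p)<0$ for all $z\in \Omega$, $\ell \geq L$ and $p\in \R$. Write $d=\beta -\alpha$, so that $\ell =e^{2d}$. Choose $\delta \in (0,\frac14)$ so small that the following two statements hold.
\begin{enumerate}
\item[(i)] $\cT (z,\ell ,1)<0$ when $-\delta \leq t\leq 0$ and $1\leq \ell \leq 2L$.
\item[(ii)] If $\alpha =t$, then $e^{2v}g$ has $B^r<0$ wherever $|t|,|d|,|d'|\leq \delta$ and $d''\geq 0$.
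\end{enumerate}
Both follow from Step 1 by continuity. For (ii), note that $d''$ enters (\ref{conf}) and (\ref{F}) only through the non-positive term $-d''r^2$. Let $C$ be given by Lemma \ref{Lcrit} for
$$ \cZ =\{L\leq \ell \leq 2L\}\cup \{-\delta \leq t\leq 0,\ 1\leq \ell \leq 2L,\ p=1\} .$$
Fix $C'\geq \max \{16L^2C,\,4/\delta \}$. Then $C'(1+d'^2)\geq C(1+\ell'^2)$ as long as $\ell \leq 2L$.

Let $\kappa (t)$ be smooth with values in $[0,C']$, equal to $0$ for $t\geq 0$ and to $C'$ for $t\leq -\delta'$, where $0<\delta'<\delta /2$. Solve
$$ d''=\kappa \,(1+d'^2),\qquad d=0\ \mbox{ for } t\geq 0, $$
backwards in $t$. Thus $d'=-\tan \int_t^0\kappa$. If $\delta'$ is small, then $|d|,|d'|\leq \delta$ on $[-\delta',0]$. The solution tends to $+\infty$ before $t$ reaches $-\delta$. So there are $-\delta <t_2<t_1<-\delta'$ with $\ell (t_1)=L$ and $\ell (t_2)=3L/2$.

Keep $d$ on $[t_2,\infty )$, and extend it smoothly to the left so that $L\leq \ell \leq 2L$ there and $\ell$ equals a constant $L_1$ for $t\leq -\frac12$. Choose a smooth convex function $\alpha$ on $[-1,\infty )$ with
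$$ \alpha =t\ \mbox{ for } t\geq t_1,\qquad \alpha''\geq C'(1+d'^2)+|d''|\ \mbox{ for } t\leq t_2 ,$$
and put $\beta =\alpha +d$. On $[-\delta',0]$ the metric $e^{2v}g$ has $B^r<0$ by (ii). On $[-1,-\delta']$ we have $(z,\ell ,\alpha')\in \cZ$, $\alpha''\geq 0$ and $\beta''\geq C'(1+d'^2)$, so $B^r<0$ there by Lemma \ref{Lcrit}.

\vspace{0.1cm}

{\em Step 3. Inserting the core.} Take the metric of Lemma \ref{Lcap}, and move its boundary to $\{t=-3\}$ by a dilation of $\C^n$. Near $t=-3$ it has $\beta'\leq -c\lambda$ and $\beta''\geq c\lambda^2$. The data at $t=-1$ do not depend on $\lambda$, and they satisfy $\beta''>C$. So for large $\lambda$ we can join the two functions $\beta'$ smoothly across $[-3,-1]$ in such a way that
$$ \beta''\geq C\ \mbox{ on } [-3,-1],\qquad \beta'\leq -c\lambda /2\ \mbox{ on } [-3,-2] .$$
After multiplying the inner metric by a constant, the functions $\beta$ match as well. Interpolate $\log \ell$ between the constants $\log (\ell_0\lambda^{3/4})$ and $\log L_1$ by a fixed cutoff on $[-3,-2]$, put $\ell =L_1$ on $[-2,-1]$, and let $\alpha =\beta -\frac12\log \ell$.

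On $[-2,-1]$ we have $B^r<0$ by Lemma \ref{Lcrit}. On $[-3,-2]$ we have $v=0$ and
$$ \ell +|\ell'|=O(\lambda^{3/4}\log \lambda ),\qquad \alpha'\leq -c\lambda /3,\qquad \alpha''\geq -O(\log \lambda ). $$
So for large $\lambda$, Lemma \ref{Linv} gives
$$ e^{2\beta}R(\sigma ,\sigma )\leq -r^2+o(\lambda )\,r|q|-\frac{c^2\lambda^2}{10}\big( |w|^2+|q|^2\big) <0 .$$
This proves Proposition 3. \qed

\vspace{0.3cm}

\noindent {\bf Proof of Theorem 1.} \ Let $\varphi$ be a proper Morse function on $M$ which is bounded below. At each critical point, the Morse lemma gives smooth coordinates in which $\varphi$ is a constant plus $\frac12\langle Dz,z\rangle$, where $D$ is diagonal with entries in $\{3,-1\}$. After a reflection these coordinates are positively oriented. Two positively oriented charts centered at a point agree near that point up to a diffeomorphism supported in an arbitrarily small neighborhood. So after composing $\varphi$ with a diffeomorphism of $M$, we may assume that the coordinates are holomorphic. Rescaling them, we obtain a locally finite family of disjoint holomorphic coordinate balls $\{|z|\leq 3\}$, one for each critical point, on which
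$$ \varphi =c_i+\frac{r_i^2}2\langle D_iz,z\rangle ,\qquad r_i>0 .$$

Let $g_0$ be a Hermitian metric which equals $g_E$ on each ball $\{|z|\leq 2\}$, and which agrees with a fixed complete Hermitian metric outside the balls $\{|z|\leq 3\}$. Let $M_0$ be the complement of the open unit balls. Each set $M_0\cap \{\varphi \leq b\}$ is compact and contains no critical point. By (\ref{steep}), there is a positive increasing continuous function $\Lambda$ on $\R$ such that $e^{2\chi (\varphi )}g_0$ has $B^r<0$ on $M_0$ whenever
$$ \chi'\geq \Lambda \quad \mbox{and}\quad \chi''\geq \Lambda \chi' \qquad \mbox{on } \varphi (M). $$
Each sublevel set of $\varphi$ meets only finitely many of the balls, so we may also assume that $\Lambda (\varphi )\geq 5r_i^{-2}$ on the $i$-th ball. Choose such a $\chi$, positive on $\varphi (M)$.

The functions $x\mapsto \chi (c_i+r_i^2x)$ satisfy the hypotheses of Proposition 3. Replace $e^{2\chi (\varphi )}g_0$ on each unit ball by the metric which that proposition provides. The result is a smooth Hermitian metric $g$ on $M$ with $B^r<0$.

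It remains to check completeness. We have $g\geq g_0$ on $M_0$. A divergent path which meets infinitely many of the unit balls crosses infinitely many shells $\{1\leq |z|\leq 2\}$, each of width at least one, so it has infinite length. We may arrange in choosing $g_0$ that it dominates the fixed complete metric on the shells $\{1\leq |z|\leq 3\}$, by taking the $r_i$ small. Any other divergent path eventually stays in $M_0$, where $g$ then dominates that complete metric, so it has infinite length too. This completes the proof of Theorem 1. \qed

\vspace{0.3cm}

\noindent {\bf Proof of Corollary 2.} \ For the metric of Theorem 1 and a unit vector $x$, the bivector $x\wedge Jx$ is positive, so $H^r(x)<0$. The Strominger connection is metric and its torsion $T^s$ is totally skew-symmetric. For such a connection the sectional curvature of an orthonormal pair $x,y$ is $K(x,y)-\frac14|T^s(x,y)|^2$. Hence $H^s(x)\leq H^r(x)<0$. \qed

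\end{document}
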